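\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent{\tt Step #1:}}

\title{Necessary and sufficient conditions for maximal regularity:\\
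non-autonomous forms and Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem $\dot u+\cA(t)u=f$, $u(0)=u_0$, governed by a
non-autonomous form whose time differences are H\"older continuous of order
$\alpha$ on $V\times[H,V]_\gamma$. Arendt and Monniaux proved maximal
regularity in $H$ for $\alpha>\frac\gamma2$. We remove this restriction and
show that $u\in H^1(0,T;H)$ if and only if a square function of the
resolvents is finite along $u$. This holds for all $\alpha,\gamma\in[0,1]$
except $(\alpha,\gamma)=(0,1)$, where it is false. For perturbations of lower
order in both variables we find the weakest hypothesis on the coefficient: it
is Sobolev regularity of order $\frac\gamma2$ for each vector separately.
Finally, on any bounded Lipschitz domain, we characterize by a capacity
inequality the bounded measurable Robin coefficients for which the heat
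equation has maximal regularity.
\end{abstract}

\section{Introduction}

A classical problem of J.-L.~Lions asks when the weak solution of an equation
governed by a non-autonomous form is a strong solution. Arendt and Monniaux
\cite{AM16} gave a sufficient condition which is adapted to Robin boundary
conditions. In their setting we find conditions which are both necessary and
sufficient.

Let $V$ and $H$ be separable complex Hilbert spaces, $V$ being densely and
continuously embedded in $H$. A \emph{non-autonomous form} is a map
$\fra:[0,T]\times V\times V\to\C$, measurable in $t$ and sesquilinear in the
other variables, such that for some $M,\delta>0$
\begin{equation}\label{form}
|\fra(t;v,w)|\le M\|v\|_V\|w\|_V,\qquad \re\fra(t;v,v)\ge\delta\|v\|_V^2 .
\end{equation}
It defines operators $\cA(t)\in\LL(V,V')$, whose parts in $H$ we call $A(t)$.

\medskip\noindent
{\bf Theorem} (Lions \cite{Li61}). {\it Given $f\in L^2(0,T;V')$ and
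$u_0\in H$, exactly one function $u\in H^1(0,T;V')\cap L^2(0,T;V)$ satisfies}
\begin{equation}\label{CP}
\dot u(t)+\cA(t)u(t)=f(t),\qquad u(0)=u_0 .
\end{equation}

\noindent
{\bf Problem.} Let $f\in L^2(0,T;H)$ and $u_0\in V$. When is $u$ in
$H^1(0,T;H)$?

\medskip
If this is so for all such data, then $\fra$ is said to have \emph{maximal
regularity in $H$}. Put $V_\gamma=[H,V]_\gamma$ and consider, for
$\alpha,\gamma\in[0,1]$, the condition
\begin{equation}\label{H}
|\fra(t;v,w)-\fra(s;v,w)|\le C|t-s|^\alpha\|v\|_V\|w\|_{V_\gamma}.
\end{equation}
In this discussion we assume the \emph{square root property}
$D(A(0)^{1/2})=V$. For $\gamma=1$, maximal regularity holds if
$\alpha>\frac12$ (Ouhabaz--Spina \cite{OS10}, Haak--Ouhabaz \cite{HO15}). It
may fail if $\alpha=\frac12$ (Fackler \cite{Fa17}), even for differential
operators (Niebel \cite{Ni26}). See \cite{ADF17} for a survey. For $\gamma<1$,
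the main theorem of Arendt and Monniaux \cite[Theorem~4.1]{AM16} gives maximal
regularity if $\alpha>\frac\gamma2$, or under a corresponding Dini condition.
It was extended to $L^p$ by Ouhabaz \cite{Ou15} and to fractional Sobolev
regularity by Dier and Zacher \cite{DZ17}. The best result known to us is due
to Achache and Ouhabaz \cite[Theorem~2.4]{AO19}. For $0<\gamma<1$ they require
\eqref{H} with $\alpha=0$ and
\begin{equation}\label{AO}
\int_0^T\!\!\int_0^T\frac{\|\cA(t)-\cA(s)\|_{\LL(V,V_\gamma')}^2}
{|t-s|^{1+\gamma}}\dd s\dd t<\infty .
\end{equation}
All these conditions are only sufficient.

Our main result is an exact criterion. Let $\psi(\sigma)=6\sigma^2-6\sigma+1$
on $[0,1]$, put $A(t)=A(0)$ for $t<0$, and define
\begin{equation}\label{s}
\frs(t;v):=\int_0^1\Bigl\|\int_0^1\psi(\sigma)
\bigl(1+rA(t-r\sigma)\bigr)^{-1}v\dd\sigma\Bigr\|_H^2\frac{\dd r}{r^3}
\qquad(v\in H).
\end{equation}
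This quadratic form is computed from the coefficients, and it vanishes in the
autonomous case. In Theorem~\ref{main} we prove that
$$
u\in H^1(0,T;H)\quad\Longleftrightarrow\quad
\int_0^T\frs(t;u(t))\dd t<\infty
$$
whenever \eqref{H} holds with $(\alpha,\gamma)\ne(0,1)$. Thus for $\gamma<1$ no
continuity in time is assumed, and for $\gamma=1$ any H\"older exponent is
allowed. In the remaining case the condition is still necessary, and we show
that it is not sufficient. The theorems of \cite{AM16} and \cite{AO19} just
quoted follow by a direct estimate of $\frs$ (Remark~\ref{old}). The criterion
involves the values of $u$. Some nonlinearity of this kind is unavoidable: for
fixed $\cA(0)$, the perturbations $\cA(\cdot)-\cA(0)$ which preserve maximal
regularity do not form a vector space (Example~\ref{threshold}).

In two situations we obtain criteria which involve the coefficient alone. The
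first concerns perturbations $(B(t)jv\,|\,kw)$ of an autonomous form, where $k$
has order $\gamma<1$ and $j$ has order $\theta<1$. All forms of this type with
a given coefficient $B$ have maximal regularity if and only if
$B(\cdot)x\in H^{\gamma/2}$ for each vector $x$ (Theorem~\ref{strong}). No
regularity in the operator norm is needed. For $\theta=1$ we have no such
characterization, but every exponent $s>\frac\gamma2$ suffices in the same
sense, and $s=\frac\gamma2$ does not.

The second is the Robin problem on a bounded Lipschitz domain $\Omega$,
\begin{equation}\label{Robin}
\dot u-\Delta u=f,\qquad \partial_\nu u+B(t)u_{|\partial\Omega}=0,\qquad
u(0)=u_0 .
\end{equation}
In \cite{AM16} the map $B:[0,T]\to\LL(L^2(\partial\Omega))$ is H\"older
continuous of order $\alpha>\frac14$. By Theorem~\ref{strong} it is enough
that $B$ is bounded and $B(\cdot)\varphi\in H^{1/4}(0,T;L^2(\partial\Omega))$
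for each $\varphi$. If $B(t)$ is the multiplication by a bounded measurable
function $\beta(t,\cdot)$, we solve Lions' problem completely. Let $w$ be the
caloric function with $\partial_\nu w=\beta$ and $w(0)=0$. Then \eqref{Robin}
has maximal regularity if and only if the measure $|\dot w|^2\dd x\dd t$ is
dominated by a parabolic capacity (Theorem~\ref{capacity}).

Freezing the coefficients and comparing resolvents goes back to Acquistapace
and Terreni \cite{AT87} and is the method of \cite{HO15,AM16,AO19}. Fourier
analysis and commutators in the time variable were used for Lions' problem in
\cite{DZ17,AE16}. Other borrowed ideas are indicated where they occur.

\section{Forms, interpolation and square functions}

Let $\Lambda$ be the self-adjoint operator on $H$ associated with the scalar
product of $V$. Then $V_\ell=D(\Lambda^{\ell/2})$ for $0\le\ell\le1$, and we
put $V_{-\ell}:=V_\ell'$. These spaces form a complex interpolation scale. The
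letter $c$ denotes constants which may change at each occurrence.

Consider an autonomous form satisfying \eqref{form}. For $\re z\ge0$ and
$-1\le\ell\le m\le1$ one has
\begin{equation}\label{res}
\|(z+\cA)^{-1}\|_{\LL(V_\ell,V_m)}\le c\,(1+|z|)^{-1+\frac{m-\ell}2}.
\end{equation}
Indeed, the case $(\ell,m)=(-1,1)$ is the Lax--Milgram lemma. The cases
$(-1,-1)$ and $(1,1)$ follow from
$z(z+\cA)^{-1}=1-\cA(z+\cA)^{-1}=1-(z+\cA)^{-1}\cA$, and the others by
interpolation. Consequently, for $0<r\le1$ and $t>0$,
\begin{gather}
\|(1+r\cA)^{-1}\|_{\LL(V_\ell,V_m)}\le c\,r^{-\frac{m-\ell}2},\label{res2}\\
\|e^{-t\cA}\|_{\LL(V_\ell,V_m)}\le c\,t^{-\frac{m-\ell}2},\qquad
\|(t\cA)^3e^{-t\cA}\|_{\LL(V_\ell)}\le c.\label{sg}
\end{gather}
The constants are uniform over all forms satisfying \eqref{form}. The operator
$$
Gg(t):=\int_{-\infty}^te^{-(t-s)\cA}g(s)\dd s
$$
is the Fourier multiplier with symbol $(i\tau+\cA)^{-1}$. By \eqref{res} it
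maps $L^2(\R;V_\ell)$ into $H^{1-(m-\ell)/2}(\R;V_m)$. We also recall (see
\cite[Section~4]{ADF17}) that $D(A^{1/2})$ is the trace space of
$H^1(0,\infty;H)\cap L^2(0,\infty;D(A))$. In particular
$\|Ae^{-\cdot A}x\|_{L^2(0,\infty;H)}\le c\|A^{1/2}x\|_H$, and $Gg$ is
continuous with values in $D(A^{1/2})$ if $g\in L^2(\R;H)$.

For $x\in H$ put $N_r(x):=r^{1/2}\|(1+r\Lambda)^{-1}x\|_V$. The spectral
theorem, the resolvent identity and \eqref{res2} with $(\ell,m)=(-1,0)$ give
\begin{equation}\label{quad}
\int_0^\infty N_r(x)^2\frac{\dd r}r=\|x\|_H^2,\qquad
\|(1+rA)^{-1}x-(1+r\Lambda)^{-1}x\|_H\le c\,N_r(x)\quad(r\le1).
\end{equation}

Let $J=(-\infty,T)$. For $\phi\in L^1(0,\infty)$ we write
$\phi_r*g(t)=\int_0^\infty\phi(\sigma)g(t-r\sigma)\dd\sigma$. For a family
$(F_r)$ of functions with values in a Hilbert space $X$ we put
$$
\tn{F_r}_X^2:=\int_0^1\|F_r\|_{L^2(J;X)}^2\frac{\dd r}r .
$$
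The next lemma is a one-sided version of Calder\'on's reproducing formula
(compare \cite{Ry99}).

\begin{lemma}\label{LP}
Let $\phi:[0,\infty)\to\R$ be bounded and measurable, with compact support and
$\int\phi=0$. Let $X=V_{-m}$, where $0\le m\le1$.
\begin{itemize}
\item[(a)] $\tn{\phi_r*g}_X\le c\|g\|_{L^2(J;X)}$.
\item[(b)] Let $0\ne\phi\in C_c^\infty(0,\infty)$ and
$u\in L^2(J;H)\cap H^1(J;V')$. If $\tn{\phi_r*\dot u}_X$ is finite, then
$\dot u\in L^2(J;X)$ and
$\|\dot u\|_{L^2(J;X)}\le c\bigl(\tn{\phi_r*\dot u}_X+\|u\|_{L^2(J;H)}\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Extend $g$ by zero and use Plancherel's theorem, noting that
$\int_0^\infty|\hat\phi(\pm r)|^2\dd r/r<\infty$.

(b) Put $\zeta(s)=s^{-1}\int_0^s\phi*\phi$. Then
$\zeta\in C_c^\infty(0,\infty)$ and
$$
\zeta_\varepsilon*\dot u=\zeta'*u+
\int_\varepsilon^1\phi_r*(\phi_r*\dot u)\frac{\dd r}r .
$$
The argument of (a) applies to the reflected kernel. By duality, the last
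integral therefore has norm at most $c\tn{\phi_r*\dot u}_X$ in $L^2(J;X)$. As
$\varepsilon\to0$, the left side tends to $(\int\zeta)\dot u$ in $L^2(J;V')$.
Writing $1/s=\int_0^\infty e^{-\lambda s}\dd\lambda$ we find
$$
\int\zeta=\int_0^\infty\Bigl(\int_0^\infty e^{-\lambda s}\phi(s)\dd s\Bigr)^2
\frac{\dd\lambda}\lambda>0 .
$$
The claim follows by weak compactness.
\end{proof}

\section{Non-autonomous forms}\label{sec3}

The substitution $u\mapsto e^{-\mu t}u$ replaces $\cA(t)$ by $\cA(t)+\mu$.
Hence Lions' theorem and the notion of maximal regularity extend to
\emph{quasi-coercive} forms, those which satisfy \eqref{form} after such a
shift, and maximal regularity does not depend on the shift.

Let $\fra$ be a non-autonomous form, $f\in L^2(0,T;H)$ and
$u_0\in D(A(0)^{1/2})$, and let $u$ solve \eqref{CP}. For $t<0$ we put
\begin{equation}\label{ext}
\fra(t)=\fra(0),\qquad u(t)=e^{tA(0)}u_0,\qquad f(t)=2A(0)e^{tA(0)}u_0 .
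\end{equation}
Then $\dot u+\cA(\cdot)u=f$ on $J$ and $u\in H^1(-\infty,0;H)$. Together with
the energy estimate this gives
$$
\|u\|_{L^2(J;V)}+\|f\|_{L^2(J;H)}\le c\,d,\qquad
d:=\|f\|_{L^2(0,T;H)}+\|A(0)^{1/2}u_0\|_H .
$$
Some regularity comes for free. Boundedness in $V$ under the hypotheses of
part (b) below was proved in \cite{AO19}.

\begin{proposition}\label{free}
Assume \eqref{H}, where $\alpha=0$ is allowed.
\begin{itemize}
\item[(a)] $u\in H^1(J;V_{-\gamma})\cap H^{1-\gamma/2}(J;H)$, with norm at most
$c\,d$.
\item[(b)] If $\gamma<1$ and $D(A(0)^{1/2})=V$, then $u\in C([0,T];V)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cB(t)=\cA(t)-\cA(0)$, which is bounded in $\LL(V,V_{-\gamma})$, and let
$G$ be associated with $\cA(0)$. Then $u=G(f-\cB u)$ on $J$, and (a) follows.
In case (b) we have $Gf\in C([0,T];V)$. By \eqref{sg}, $G\cB$ is a Volterra
operator on $(0,T)$ whose kernel has norm at most $c(t-s)^{-(1+\gamma)/2}$ in
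$\LL(V)$. It acts on $C([0,T];V)$ and on $L^2(0,T;V)$, with spectral radius
zero on both. Hence $u=(1+G\cB)^{-1}Gf\in C([0,T];V)$.
\end{proof}

We write $R_r(t)=(1+r\cA(t))^{-1}$, so that
\begin{equation}\label{resid}
R_r(s)-R_r(t)=rR_r(s)\bigl(\cA(t)-\cA(s)\bigr)R_r(t).
\end{equation}
We extend $\psi$ by zero and put $\Psi(\sigma)=\int_0^\sigma\psi$. Since
$\int\psi=\int\sigma\psi(\sigma)\dd\sigma=0$, both $\psi$ and $\Psi$ are
supported in $[0,1]$ and have mean zero. Let
$$
S_r(t):=\frac1r\int_0^1\psi(\sigma)R_r(t-r\sigma)u(t)\dd\sigma .
$$
This vanishes for $t<0$, and therefore
$$
\cS(u):=\Bigl(\int_0^T\frs(t;u(t))\dd t\Bigr)^{1/2}=\tn{S_r}_H .
$$
The following representation formula is the basis of the main theorem.

\begin{proposition}\label{repr}
Let $v_r:=\frac1r\psi_r*u$. Then $v_r=\Psi_r*\dot u$,
$r\dot v_r=\psi_r*\dot u$, and
\begin{equation}\label{SYZ}
S_r=Y_r-R_r(\psi_r*f)+Z_r\qquad\text{on }J,
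\end{equation}
where
\begin{align*}
Y_r(t)&=v_r(t)+R_r(t)\bigl(r\dot v_r(t)-v_r(t)\bigr),\\
Z_r(t)&=\int_0^1\psi(\sigma)\bigl(R_r(t-r\sigma)-R_r(t)\bigr)
y_{r,\sigma}(t)\dd\sigma,\\
y_{r,\sigma}(t)&=\int_0^\sigma\dot u(t-r\sigma')\dd\sigma'
+\dot u(t-r\sigma)-f(t-r\sigma).
\end{align*}
\end{proposition}

\begin{proof}
The formula for $v_r$ is an integration by parts. Let $s=t-r\sigma$. The
equation gives $R_r(s)u(s)=u(s)+rR_r(s)(\dot u(s)-f(s))$. Hence
$$
\tfrac1rR_r(s)u(t)=\tfrac1ru(s)+R_r(s)y_{r,\sigma}(t).
$$
Integrate against $\psi$ and observe that
$\int\psi(\sigma)y_{r,\sigma}\dd\sigma=-v_r+r\dot v_r-\psi_r*f$.
\end{proof}

\section{Maximal regularity in $H$}

We keep the notation of Section~\ref{sec3}. The square root property is not
needed for the main theorem.

\begin{theorem}\label{main}
Let $\fra$ be a non-autonomous form, $f\in L^2(0,T;H)$ and
$u_0\in D(A(0)^{1/2})$, and let $u$ be the solution of \eqref{CP}.
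\begin{itemize}
\item[(a)] If $u\in H^1(0,T;H)$, then
$\cS(u)\le c\,(\|\dot u\|_{L^2(0,T;H)}+d)$.
\item[(b)] Assume \eqref{H} with $(\alpha,\gamma)\ne(0,1)$. If
$\cS(u)<\infty$, then $u\in H^1(0,T;H)$ and
$\|\dot u\|_{L^2(0,T;H)}\le c\,(\cS(u)+d)$.
\item[(c)] For $(\alpha,\gamma)=(0,1)$ assertion {\rm(b)} is false, even if
$u_0=0$ and $\fra(\cdot\,;v,w)$ is continuous for all $v,w\in V$.
\end{itemize}
The constants do not depend on $f$ and $u_0$.
\end{theorem}

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
We proceed in three steps.

\step{1} We prove (a). By Lemma~\ref{LP}(a), the first two terms on the right
of \eqref{SYZ} have $\tn{\cdot}_H$-norm at most
$c(\|\dot u\|_{L^2(J;H)}+d)$. By \eqref{quad},
$\|(R_r(s)-R_r(t))x\|_H\le cN_r(x)$ for all $s,t$. Since $N_r$ is a norm,
Minkowski's inequality gives
$$
\|Z_r\|_{L^2(J;H)}\le c\|N_r(\dot u)\|_{L^2(J)}+c\|N_r(f)\|_{L^2(J)} .
$$
Square, integrate with respect to $\dd r/r$, and use \eqref{quad} again.

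\step{2} We turn to (b). Let $\varepsilon=\alpha+\frac{1-\gamma}2>0$. Suppose
that $\dot u\in L^2(J;V_{-\ell})$ for some $\ell\in(0,\gamma]$, and put
$$
m=\max(0,\ell-\varepsilon),\qquad X=V_{-m},\qquad
D=\cS(u)+d+\|\dot u\|_{L^2(J;V_{-\ell})}.
$$
We claim that $\dot u\in L^2(J;X)$, with norm at most $cD$. By
Proposition~\ref{free}(a) we can start from $\ell=\gamma$, so finitely many
applications of the claim prove (b).

Apply \eqref{res2} to the factors $R_r(t):V_{-\ell}\to V$ and
$R_r(s):V_{-\gamma}\to X$ in \eqref{resid}. For $\sigma\ge0$ and $r\le1$ this
yields
\begin{equation}\label{gain}
\|R_r(t-r\sigma)-R_r(t)\|_{\LL(V_{-\ell},X)}
\le c\,(r\sigma)^\alpha r^{\frac{1-\gamma}2-\frac{\ell-m}2}
\le c\,(1+\sigma)\,r^{\varepsilon/2}.
\end{equation}
Hence $\tn{Z_r}_X\le cD$. By \eqref{SYZ} and Lemma~\ref{LP}(a) it follows that
\begin{equation}\label{Y}
\tn{Y_r}_X\le cD .
\end{equation}

\step{3} We recover $\dot u$ from $Y_r$. Fix a real function
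$0\ne\varphi\in C_c^\infty(0,1)$ and let $\chi=\varphi'''$. For fixed $t$ and
$r$ write $R=R_r(t)$ and define
$$
K(\sigma):=\chi(\sigma)+\int_0^\sigma(\chi-\chi')(\sigma')\,
e^{-(\sigma-\sigma')r\cA(t)}\dd\sigma'\qquad(\sigma\ge0).
$$
For $\sigma\ge2$ we integrate by parts three times and use \eqref{sg}. This
shows that $K(\sigma)$ has norm at most $c(1+\sigma)^{-3}$ on $X$ and on $V'$,
uniformly in $t$ and $r$. Moreover $K(0)=0$, and from $r\cA(t)R=1-R$ we obtain
$$
(K(\sigma)R)'+K(\sigma)(1-R)=\chi(\sigma).
$$
An integration by parts in $V'$ now gives
\begin{align*}
\chi_r*v_r(t)&=\int_0^\infty K(\sigma)\bigl[Rr\dot v_r+(1-R)v_r\bigr]
(t-r\sigma)\dd\sigma\\
&=\int_0^\infty K(\sigma)\Bigl[Y_r(t-r\sigma)+
\bigl(R_r(t)-R_r(t-r\sigma)\bigr)(r\dot v_r-v_r)(t-r\sigma)\Bigr]\dd\sigma .
\end{align*}
Since $r\dot v_r-v_r=(\psi-\Psi)_r*\dot u$, we deduce from \eqref{gain} that
$$
\|\chi_r*v_r\|_{L^2(J;X)}\le c\|Y_r\|_{L^2(J;X)}+c\,r^{\varepsilon/2}D .
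$$
Now $\chi_r*v_r=\phi_r*\dot u$, where $\phi=\chi*\Psi\in C_c^\infty(0,\infty)$
is real, non-zero and of mean zero. So \eqref{Y} and Lemma~\ref{LP}(b) prove
the claim.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
As in \cite{Fa17}, we work with multiplication operators and a solution whose
components oscillate at high frequencies.

\step{1} The form. Let $L=L^2((1,\infty),\dd\lambda/\lambda)$, and in this
proof let $\Lambda$ be the multiplication by $\lambda$ on $L$. Take
$H=\C\oplus L$ and $V=\C\oplus D(\Lambda^{1/2})$. Starting from $q_0=1$,
define for $k\ge1$
$$
\ell_k=2^kq_{k-1}^2,\qquad p_k=\ell_k^3,\qquad q_k=p_ke^{\ell_k},\qquad
e_k=\ell_k^{-1/2}1_{(p_k,q_k)} .
$$
The $e_k$ are orthonormal in $L$. Let $Pe_k=\frac34e_{k+1}$, and $P=0$ on the
orthogonal complement of the $e_k$. Put
$$
a=1-i,\qquad \zeta=-\tfrac23(1+i),\qquad b=\sum_{k\ge1}\zeta^ke_k .
$$
Then $|\zeta|<1$ and $P^*b=\frac34\zeta b$, so that $a(1+P^*)b=-ib$. For
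$\xi,\xi'\in\C$ and $y,y'\in L$ let
$$
\fra_*\bigl((\xi,\Lambda^{-1/2}y),(\xi',\Lambda^{-1/2}y')\bigr)
=C_0\,\xi\bar\xi'+a\bigl(y+P(y-\xi b)\,\big|\,y'+Py'\bigr)_L .
$$
Since $\|(1+P)y\|\ge\frac14\|y\|$, this form is coercive if $C_0$ is large.
With $U(t)=1\oplus e^{it\Lambda}$ we put $\cA(t)=U(t)\cA_*U(-t)$.

Let $u_*=(1,\Lambda^{-1/2}b)$. Then $\cA_*u_*=(C_0,-i\Lambda^{1/2}b)$. Hence
$u(t)=tU(t)u_*$ solves \eqref{CP} with $u_0=0$ and $f(t)=U(t)u_*+t(C_0,0)$. As
$\Lambda^{1/2}b\notin L$, we have $\dot u(t)\notin H$ for all $t>0$.

It remains to show that $\frs(t;u(t))$ is bounded. The scales $r>t$ contribute
at most $ct^2\int_t^\infty r^{-3}\dd r\le c$. For $r\le t$ we have
$$
R_r(t-r\sigma)u(t)=t\,U(t-r\sigma)(\xi,\Lambda^{-1/2}y),
$$
where $\xi=(1+C_0r)^{-1}$ and $y=y(r,\sigma)$ is the solution of
$$
\mathcal Ly:=(r\Lambda)^{-1}(y-e^{ir\sigma\Lambda}b)
+a(1+P^*)\bigl(y+P(y-\xi b)\bigr)=0 .
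$$
Thus it suffices to prove that the bounded multiple $rI(r)$ of
$$
I(r):=\frac1r\Bigl\|\int_0^1\psi(\sigma)e^{-ir\sigma\Lambda}\Lambda^{-1/2}
y(r,\sigma)\dd\sigma\Bigr\|_L
$$
is so small that $\int_0^{1/\ell_1}I(r)^2\dd r/r<\infty$.

\step{2} An approximate solution. Let $1/\ell_{k+1}<r\le1/\ell_k$ and
$\varepsilon=rq_{k-1}+(rp_{k+1})^{-1}$. All $O$-terms are taken in $L$,
uniformly in $k,r,\sigma$. Write $b=b^-+\zeta^ke_k+b^+$, where $b^-$ and $b^+$
contain the indices below and above $k$. Put
$$
W=(1+ra\Lambda)^{-1}e^{ir\sigma\Lambda},\qquad y^0=Wb,\qquad
\mu=\mu(r,\sigma)=(We_k|e_k)_L .
$$
Then $y^0=b^-+\zeta^kWe_k+O(\varepsilon)$. Also $PWe_k=\mu Pe_k$ and
$P^*We_k=\mu P^*e_k$. Define
$$
y^+=-(1+P)^{-1}P\bigl(\zeta^k(\mu-1)e_k-b^+\bigr),\qquad
y^-=-ra\Lambda P^*(b^-+\zeta^k\mu e_k),
$$
and $\tilde y=y^0+y^++y^-$. The vector $y^+=O(1)$ is supported in
$[p_{k+1},\infty)$, and $y^-=O(rq_{k-1})$ is supported in $[1,q_{k-1}]$. We
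find
\begin{align*}
\tilde y+P(\tilde y-\xi b)&=y^0+O(\varepsilon),\\
(r\Lambda)^{-1}(\tilde y-e^{ir\sigma\Lambda}b)&=-ay^0-aP^*y^0+O(\varepsilon).
\end{align*}
Therefore $\mathcal L\tilde y=O(\varepsilon)$. For $e=\tilde y-y$ we have
$\re(\mathcal L\tilde y|e)=r^{-1}\|\Lambda^{-1/2}e\|^2+\|(1+P)e\|^2$, whence
$\Lambda^{-1/2}e=O(r^{1/2}\varepsilon)$.

\step{3} The term $y^0$ does not contribute to $I(r)$, because
$e^{-ir\sigma\Lambda}y^0$ is independent of $\sigma$. In the contribution of
$y^-$ we replace $e^{-ir\sigma\Lambda}$ by $1$, at the cost of
$O(rq_{k-1}^{3/2})$, and then $b^-$ drops out. Thus
$$
I(r)\le c\Bigl(r^{-1/2}\varepsilon+r^{-1}p_{k+1}^{-1/2}+rq_{k-1}^{3/2}
+q_{k-1}^{1/2}\Bigl|\int_0^1\psi(\sigma)\mu(r,\sigma)\dd\sigma\Bigr|\Bigr).
$$
The last integral equals
$\ell_k^{-1}\int_{p_k}^{q_k}\Theta(r\lambda)\dd\lambda/\lambda$, where
$\Theta(x)=(1+ax)^{-1}\int\psi(\sigma)e^{i\sigma x}\dd\sigma$ belongs to
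$L^1(\dd x/x)$. By Young's inequality its norm in $L^2(\dd r/r)$ is at most
$c\ell_k^{-1/2}$. Consequently
$$
\int_{1/\ell_{k+1}}^{1/\ell_k}I(r)^2\frac{\dd r}r\le c\Bigl(
\frac{q_{k-1}^2}{\ell_k}+\frac{\ell_{k+1}^3}{p_{k+1}^2}
+\frac{\ell_{k+1}^2}{p_{k+1}}+\frac{q_{k-1}^3}{\ell_k^2}
+\frac{q_{k-1}}{\ell_k}\Bigr)\le c\,2^{-k},
$$
and we sum over $k$.
\end{proof}

\begin{remark}\label{old}
Let $0<\gamma<1$, and assume \eqref{H} with $\alpha=0$ and the square root
property. By \eqref{resid} and \eqref{res2},
$\|R_r(s)-R_r(t)\|_{\LL(V,H)}\le
cr^{1-\gamma/2}\|\cA(t)-\cA(s)\|_{\LL(V,V_\gamma')}$. Since $\int\psi=0$, the
Cauchy--Schwarz inequality and Fubini's theorem give
$$
\frs(t;v)\le c\,\|v\|_V^2\Bigl(t^{-\gamma}+\int_0^t
\frac{\|\cA(t)-\cA(s)\|_{\LL(V,V_\gamma')}^2}{(t-s)^{1+\gamma}}\dd s\Bigr).
$$
The solution is bounded in $V$ by Proposition~\ref{free}(b). So \eqref{AO}
implies $\cS(u)<\infty$, and Theorem~\ref{main} contains
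\cite[Theorem~2.4]{AO19}. It also contains \cite[Theorem~4.1]{AM16}, since the
modulus of continuity $\omega$ used there satisfies
$\int_0^T\omega(t)^2t^{-1-\gamma}\dd t<\infty$.
\end{remark}

One might hope for a criterion of the form ``$\cA(\cdot)-\cA(0)$ belongs to a
certain function space''. For a fixed $\cA(0)$ no such criterion exists.

\begin{example}\label{threshold}
Let $H=\ell^2$, $A_0e_k=\lambda_ke_k$ with $\lambda_k=2^{k!}$, and
$V=D(A_0^{1/2})$. Put $\tau_k=\lambda_k/k$, and
$$
\mathcal C(t)e_k=\lambda_ke^{i(\tau_{k+1}-\tau_k)t}e_{k+1}\quad(0<t\le T),
\qquad\mathcal C(t)=0\quad\text{otherwise}.
$$
For every $\gamma>0$, the family $\mathcal C(t)$ is bounded in
$\LL(H,V_{-\gamma})$ and $\mathcal C(t)^*$ is bounded in $\LL(V_\gamma,H)$. For
real $z$ let $\cA(t)=\cA_0+z(\mathcal C(t)+\mathcal C(t)^*)$. The form is
symmetric and quasi-coercive, and it satisfies \eqref{H} with $\alpha=0$ and
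every $\gamma>0$. \emph{It has maximal regularity if $|z|<1$, but not if
$|z|>1$.}

Indeed, let $G$ be associated with $A_0+\mu$. On $L^2(\R;H)$ we have
$\|\mathcal CG\|\le\|A_0G\|\le1$, and $\|\mathcal C^*G\|\to0$ as
$\mu\to\infty$. If $|z|<1$ and $\mu$ is large, the solution
$G(1+z(\mathcal C+\mathcal C^*)G)^{-1}f$ of the shifted problem is therefore in
$H^1(\R;H)$. Initial values are included by \eqref{ext}.

If $|z|>1$, let $a_1=1$ and $(i\tau_{k+1}+\lambda_{k+1})a_{k+1}=-z\lambda_ka_k$.
Then $|\lambda_ka_k|$ is comparable to $|z|^k$. The function
$u(t)=\sum a_ke^{i\tau_kt}e_k$ is continuous in $V$, and
$\dot u+\cA u=(i\tau_1+\lambda_1)e^{i\tau_1t}e_1+z\mathcal C^*u$ is bounded in
$H$. But $\sum|\tau_ka_k|^2=\infty$, so $\dot u(t)\notin H$.
\end{example}

A linear criterion does exist if we ask which \emph{coefficients} always lead
to maximal regularity. Let $E,F$ be separable Hilbert spaces and let
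$B:[0,T]\to\LL(E,F)$ be bounded and strongly measurable. Let $0<\gamma<1$ and
$0\le\theta\le1$.

\begin{definition}
We call $B$ \emph{$(\theta,\gamma)$-admissible} if the form
$$
\fra(t;v,w)=\fra_0(v,w)+(B(t)jv\,|\,kw)_F
$$
has maximal regularity in $H$ for all spaces $V\hookrightarrow H$, all
autonomous forms $\fra_0$ with \eqref{form} and the square root property, and
all linear maps $j:V\to E$, $k:V\to F$ such that
\begin{equation}\label{jk}
\|jv\|_E\le c\|v\|_H^{1-\theta}\|v\|_V^\theta,\qquad
\|kv\|_F\le c\|v\|_H^{1-\gamma}\|v\|_V^\gamma .
\end{equation}
\end{definition}

These forms are quasi-coercive by Young's inequality. The situation of
\eqref{H} corresponds to $E=V$, $F=V_\gamma$ and $\theta=1$. Robin boundary
conditions correspond to $\theta=\gamma=\frac12$.

\begin{theorem}\label{strong}
Consider the condition
\begin{equation}\tag{$\mathrm S_s$}
B(\cdot)x\in H^s(0,T;F)\quad\text{for every }x\in E .
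\end{equation}
\begin{itemize}
\item[(a)] If $\theta<1$, then $B$ is $(\theta,\gamma)$-admissible if and only
if $(\mathrm S_{\gamma/2})$ holds.
\item[(b)] If $\theta=1$, then $(\mathrm S_s)$ is sufficient for each
$s>\frac\gamma2$. The condition $(\mathrm S_{\gamma/2})$ is necessary but not
sufficient.
\end{itemize}
\end{theorem}

\begin{proof}
{\tt Step 1:} A multiplication lemma. Assume $(\mathrm S_s)$ with
$0<s<\frac12$, and extend $B$ by zero. Extension by zero preserves $H^s$, so
$\|B(\cdot)x\|_{H^s(\R;F)}\le c\|x\|_E$ by the closed graph theorem. Let
$p>\frac12$ and $y\in H^p(\R;E)$. Then $\hat y\in L^1(\R;E)$. Fourier inversion
and Minkowski's inequality give
$$
\Bigl(\iint\frac{\|(B(t)-B(t'))y(t)\|_F^2}{|t-t'|^{1+2s}}\dd t\dd t'
\Bigr)^{1/2}\le c\int_\R\|B(\cdot)\hat y(\tau)\|_{H^s}\dd\tau\le c\|y\|_{H^p}.
$$
The same expression with $B(t')(y(t)-y(t'))$ in the numerator is at most
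$c\|y\|_{H^s}$. Hence multiplication by $B$ maps $H^p$ into $H^s$. It also
maps $L^2$ into $L^2$, and by interpolation
\begin{equation}\label{mult}
B:H^\rho(\R;E)\to H^{\rho s/p}(\R;F)\qquad(0\le\rho\le p).
\end{equation}

\step{2} Sufficiency. Let $y\in F$, $w=(i\tau+\cA_0)^{-1}k^*y$ and
$\lambda=1+|\tau|$. Testing the equation for $w$ with $w$ we get
$\lambda\|w\|_H^2+\|w\|_V^2\le c\|y\|_F\|kw\|_F$. By \eqref{jk} this implies
$$
\|w\|_H\le c\lambda^{-1+\frac\gamma2}\|y\|_F,\qquad
\|jw\|_E\le c\lambda^{-\kappa}\|y\|_F,\qquad
\kappa:=1-\tfrac{\theta+\gamma}2 .
$$
Let $G$ be associated with $\cA_0$. Then $Gk^*$ maps $H^{\gamma/2}(\R;F)$ into
$H^1(\R;H)$, and $jGk^*$ gains $\kappa$ derivatives. By \eqref{res} and
\eqref{jk}, $jG$ maps $L^2(\R;H)$ into $H^{1-\theta/2}(\R;E)$.

Extend $u$ and $f$ to $t<0$ by \eqref{ext}, with $A_0$ in place of $A(0)$. For
$t>T$ put $f(t)=0$ and $u(t)=e^{-(t-T)A_0}u(T)$. Then $x:=ju\in L^2(\R;E)$ and
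$$
u=Gf-Gk^*Bx,\qquad x=jGf-jGk^*Bx .
$$
Take $s=\frac\gamma2$ if $\theta<1$. If $\theta=1$ we may assume
$\frac\gamma2<s<\frac12$. In both cases $s+\kappa>\frac12$. Choose $p$ with
$\frac12<p<s+\kappa$, and also $p\le s/\gamma$ if $\theta=1$. By \eqref{mult},
if $x\in H^\rho$ with $\rho\le p$, then $x\in H^{\rho'}$ with
$$
\rho'=\min\bigl(1-\tfrac\theta2,\ \rho s/p+\kappa\bigr).
$$
Here $\rho s/p+\kappa-\rho\ge s+\kappa-p>0$. After finitely many steps we reach
$x\in H^p$ if $\theta<1$, and $x\in H^{1/2}$ if $\theta=1$. In both cases
$Bx\in H^{\gamma/2}$ by \eqref{mult}, and so $u\in H^1(\R;H)$.

\step{3} Necessity. Let $B$ be admissible. Let $\tilde A\ge1$ be self-adjoint
on a Hilbert space $\tilde H$, and let $\tilde\jmath:D(\tilde A^{1/2})\to E$
satisfy the first inequality in \eqref{jk}. We claim that
\begin{equation}\label{nec}
b:=1_{(0,T)}B(\cdot)\tilde\jmath\,e^{-\cdot\tilde A}\tilde x\in
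H^{\gamma/2}(\R;F)\qquad\text{for all }\tilde x\in D(\tilde A^{1/2}).
\end{equation}
The choice $\tilde H=\C$, $\tilde A=1$ then gives $(\mathrm S_{\gamma/2})$.

Take $H=\tilde H\oplus L^2(1,\infty;F)$ and $A_0=\tilde A\oplus\lambda$, where
$\lambda$ is the variable in $(1,\infty)$. Let $V=D(A_0^{1/2})$ and
$$
j(v_1,v_2)=\tilde\jmath v_1,\qquad
k(v_1,v_2)=\int_1^\infty\lambda^{\frac{\gamma-1}2}v_2(\lambda)\dd\lambda .
$$
Splitting this integral at $\lambda=\|v_2\|_V^2/\|v_2\|_H^2$ we obtain
\eqref{jk}. The solution with $f=0$ and $u_0=(\tilde x,0)$ has the second
component
$$
u_2(t,\lambda)=-\lambda^{\frac{\gamma-1}2}\int_{-\infty}^t
e^{-\lambda(t-t')}b(t')\dd t' .
$$
We use this formula for all real $t$. Since $b$ is bounded,
$\|u_2(T,\lambda)\|_F\le c\lambda^{(\gamma-3)/2}$, and so $u_2(T)\in V$.
Maximal regularity therefore implies $u_2\in H^1(\R;H)$, that is,
$$
\int_\R\|\hat b(\tau)\|_F^2\int_1^\infty
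\frac{\tau^2\lambda^{\gamma-1}}{\tau^2+\lambda^2}\dd\lambda\dd\tau<\infty .
$$
For $|\tau|\ge1$ the inner integral is at least $c|\tau|^\gamma$. This proves
\eqref{nec}.

\step{4} The endpoint for $\theta=1$. We use the unboundedness of the
triangular truncation \cite{KP70}. Let $s=\frac\gamma2$ and
$E=F=\tilde H=\ell^2$. Fix $\eta\in C_c^\infty(0,T)$ with $\|\eta\|_2=1$, and
put
$$
\nu_n=2^{n/\gamma},\qquad b_n(t)=\eta(2^nt)e^{i\nu_nt},\qquad
(B(t)x)_n=b_n(t)\sum_{m\ne n}\frac{x_m}{n-m}.
$$
We have $\|b_n\|_{L^2}=\nu_n^{-s}$ and $\|b_n\|_{H^1}\le c\nu_n^{1-s}$, so
$\|b_n\|_{H^s}\le c$. By Hilbert's inequality, $B$ is bounded and satisfies
$(\mathrm S_s)$. Also $\|2^nb_n\|_{H^{-s}(\R)}\le c$. To see this, use the
$L^2$-norm for the frequencies $|\tau|\ge\nu_n/2$, and the bound
$|2^n\hat b_n(\tau)|^2\le c\nu_n^{2s-1}$ for the others.

Suppose that $B$ is admissible. Apply \eqref{nec} with
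$\tilde A=\operatorname{diag}(2^m)$ and $\tilde\jmath=\tilde A^{1/2}$, and pair
the $n$-th component of $b$ with $2^nb_n$. It follows that the matrix
$$
\Bigl(\frac{\mu(2^{m-n})}{n-m}\Bigr)_{m\ne n},\qquad
\mu(\lambda)=\int|\eta(t)|^2e^{-\lambda t}\dd t,
$$
maps $\ell^2$ into itself, and hence is bounded. The sequence
$\mu(2^l)-1_{\{l<0\}}$, $l\in\mathbb Z$, is summable. So the matrix
$\bigl(1_{\{m<n\}}/(n-m)\bigr)$ is bounded as well. Testing it on
$1_{\{1,\dots,N\}}$ shows that its norm is at least $c\log N$ for every $N$, a
contradiction.
\end{proof}

\section{Non-autonomous Robin boundary conditions}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, $\sigma$ the surface
measure on $\partial\Omega$, and $Q=(0,T)\times\Omega$. We take
$H=L^2(\Omega)$ and $V=H^1(\Omega)$. Problem \eqref{Robin} is the Cauchy
problem for the quasi-coercive form
$$
\fra(t;u,v)=\int_\Omega\nabla u\cdot\overline{\nabla v}
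+\int_{\partial\Omega}(B(t)\Tr u)\,\overline{\Tr v}\dd\sigma .
$$
Maximal regularity means that $\dot u$ and $\Delta u$ are in $L^2(Q)$ for all
$f\in L^2(Q)$ and $u_0\in H^1(\Omega)$. The boundary condition then holds for
almost every $t$ in the sense of Green's formula. The trace theorem for
$W^{1,1}$, applied to $|v|^q$, gives
\begin{equation}\label{trace}
\|\Tr v\|_{L^q(\partial\Omega)}\le
c\|v\|_{L^q(\Omega)}^{1-1/q}\|v\|_{W^{1,q}(\Omega)}^{1/q}\qquad(1<q<\infty).
\end{equation}
For $q=2$ this is \eqref{jk} with $j=k=\Tr$ and $\theta=\gamma=\frac12$. Thus
Theorem~\ref{strong} yields the following improvement of
\cite[Theorem~5.1]{AM16}.

\begin{theorem}\label{RobinB}
Let $B:[0,T]\to\LL(L^2(\partial\Omega))$ be bounded, and assume that
$B(\cdot)\varphi\in H^{1/4}(0,T;L^2(\partial\Omega))$ for each
$\varphi\in L^2(\partial\Omega)$. Then \eqref{Robin} has maximal regularity.
\end{theorem}

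For example, each boundary point $y$ may switch from the Neumann condition to
a Robin condition at its own time $\tau(y)$, where $\tau$ is any measurable
function. Then $B(t)$ is the multiplication by $1_{\{\tau<t\}}$, and it can
happen that $\|B(t)-B(s)\|=1$ for all $t\ne s$.

From now on $B(t)$ is the multiplication by $\beta(t,\cdot)$, where
$\beta\in L^\infty((0,T)\times\partial\Omega;\C)$ is arbitrary. Let $w$ be the
weak solution of the \emph{autonomous} problem
$$
\dot w-\Delta w=0,\qquad\partial_\nu w=\beta,\qquad w(0)=0 .
$$
For functions $\phi$ on $\R^{1+N}$ and compact sets $K\subset\R^{1+N}$ we put
\begin{gather*}
\|\phi\|_W^2=\int_{\R^{1+N}}|\phi|^2+|\partial_t\phi|^2+|\Delta\phi|^2,\\
\operatorname{cap}(K)=\inf\bigl\{\|\phi\|_W^2:\phi\in C_c^\infty(\R^{1+N}),\
|\phi|\ge1\text{ on }K\bigr\}.
\end{gather*}

\begin{theorem}\label{capacity}
For all $f\in L^2(Q)$ and $u_0\in H^1(\Omega)$, the weak solution of
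\eqref{Robin} satisfies
\begin{equation}\label{comm}
\dot u+u\,\dot w\in L^2(Q).
\end{equation}
Moreover, the following assertions are equivalent.
\begin{itemize}
\item[(i)] Problem \eqref{Robin} has maximal regularity.
\item[(ii)] There is $C\ge0$ such that $\|\dot w\phi\|_{L^2(Q)}\le C\|\phi\|_W$
for all $\phi\in C_c^\infty(\R^{1+N})$.
\item[(iii)] There is $C\ge0$ such that
$\int_{K\cap Q}|\dot w|^2\le C\operatorname{cap}(K)$ for all compact $K$.
\end{itemize}
\end{theorem}

We need two known facts on the Neumann operator $\cA_N\in\LL(V,V')$. First,
its heat kernel $p_t(x,y)$ is non-negative, symmetric and continuous up to the
boundary, with $\int_\Omega p_t(x,y)\dd y=1$. There is $\kappa>0$ such that
\begin{equation}\label{gauss}
p_t(x,y)+t|\partial_tp_t(x,y)|\le c\,e^tg_t(x-y),\qquad
g_t(x)=(4\pi\kappa t)^{-N/2}e^{-|x|^2/4\kappa t}.
\end{equation}
See \cite{BH91} and \cite[Chapter~6]{Ou05}. Second, by Gr\"oger's theorem
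\cite{Gr89}, $1+\cA_N$ is an isomorphism from $W^{1,q}(\Omega)$ onto
$(W^{1,q'}(\Omega))'$ for all $q\ge2$ close to $2$.

Since $\sigma(\partial\Omega\cap B(x,\rho))\le c\rho^{N-1}$, we have
\begin{equation}\label{surf}
\int_{\partial\Omega}g_t(x-y)\dd\sigma(y)\le c\,t^{-1/2}\qquad
(x\in\R^N,\ t>0).
\end{equation}
Finally there is $L\ge\operatorname{diam}\Omega$ such that
\begin{equation}\label{mass}
\int_{\Omega\cap B(x,L\sqrt t)}p_t(x,y)\dd y\ge\tfrac12\qquad
(x\in\overline\Omega,\ t>0).
\end{equation}
This follows from \eqref{gauss} for $t\le1$, and it is trivial for $t>1$.

\begin{proof}[Proof of Theorem~\ref{capacity}]
We may take $\beta(0,\cdot)=0$. The trace is bounded on
$V_{3/4}=H^{3/4}(\Omega)$, so \eqref{H} holds with $\alpha=0$ and
$\gamma=\frac34$.

\step{1} We prove \eqref{comm}. By Proposition~\ref{free}(a), applied after a
shift, we have $u\in H^{5/8}(0,T;H)$ and $\dot u\in L^2(0,T;V_{-3/4})$. The
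equation then gives $\cA_Nu\in L^2(0,T;V_{-3/4})$. Fix $q>2$ so close to $2$
that Gr\"oger's theorem applies and $W^{1,q'}(\Omega)\subset H^{3/4}(\Omega)$.
Then $u\in L^2(0,T;W^{1,q}(\Omega))$.

For $b\in L^2((0,T)\times\partial\Omega)$ let
$$
\mathcal Pb(t,x)=\int_0^t\int_{\partial\Omega}p_h(x,y)\,b(t-h,y)
\dd\sigma(y)\dd h .
$$
By Duhamel's formula, $w=\mathcal P\beta$ and $u=u^N-\mathcal P(\beta\Tr u)$.
Here $u^N\in H^1(0,T;H)$ solves the Neumann problem with data $f,u_0$. If $x$
stays in a compact subset of $\Omega$ and $y\in\partial\Omega$, then
$\partial_hp_h(x,y)$ is bounded and $p_h(x,y)\to0$ as $h\to0$, by
\eqref{gauss}. So $\partial_t\mathcal Pb$ is locally bounded in $Q$, and it is
obtained by replacing $p_h$ with $\partial_hp_h$. Consequently
$$
\dot u+u\dot w=\dot u^N-\int_0^t\!\!\int_{\partial\Omega}\partial_hp_h(x,y)\,
\beta(t-h,y)\bigl(u(t-h,y)-u(t,x)\bigr)\dd\sigma(y)\dd h .
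$$
By \eqref{gauss} and \eqref{surf}, the double integral is dominated by
\begin{equation}\label{two}
c\int_0^t\Bigl(h^{-1/2}|u(t-h,x)-u(t,x)|+I_h[u(t-h)](x)\Bigr)\frac{\dd h}h,
\end{equation}
where $I_h[v](x)=\int_{\partial\Omega}g_h(x-y)|v(y)-v(x)|\dd\sigma(y)$.

Extend $v\in W^{1,q}(\Omega)$ to $\R^N$. We use the Cauchy--Schwarz inequality
with \eqref{surf}, and then \eqref{trace} for $v(\cdot+z)-v$. This gives
\begin{align*}
\|I_h[v]\|_{L^2(\Omega)}^2&\le c\,h^{-1/2}\int_{\R^N}g_h(z)
\|v(\cdot+z)-v\|_{L^2(\partial\Omega)}^2\dd z\\
&\le c\,h^{-1/2}\|v\|_{W^{1,q}}^2\int_{\R^N}g_h(z)|z|^{2-2/q}\dd z
=c\,h^{\frac12-\frac1q}\|v\|_{W^{1,q}}^2 .
\end{align*}
Hence the $L^2(Q)$-norm of \eqref{two} is at most a constant times
$\int_0^T(h^{\frac18}+h^{\frac14-\frac1{2q}})\dd h/h<\infty$. This proves
\eqref{comm}. Writing $m=|\dot w|1_Q$, we conclude that (i) holds if and only
if $mu\in L^2(Q)$ for every solution $u$.

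\step{2} We compare the Robin and the Neumann problem. Extend $\beta$ by zero
and let $\mu\ge1$. In this step and the next, the constants $c$ do not depend
on $\mu$. Let $G_0$ be the operator $G$ associated with $\cA_N+3\mu$, and let
$\mathcal Ku=G_0\Tr^*(\beta\Tr u)$. By \eqref{res}, $\mathcal K$ has norm at
most $c\mu^{-1/8}$ on $L^2(\R;V)$. For large $\mu$ we can therefore define
$$
G_\beta=\sum_{n\ge0}(-\mathcal K)^nG_0 .
$$
As $F$ runs through $L^2(\R\times\Omega)$, the restrictions of
$e^{3\mu t}G_\beta F$ to $Q$ are exactly the solutions of \eqref{Robin} with
data in $L^2(Q)\times H^1(\Omega)$; see \eqref{ext}. By Step~1 and the closed
graph theorem, (i) holds if and only if $mG_\beta$ is bounded from $L^2$ to
$L^2$.

Let $\Gamma(t,x)=1_{\{t>0\}}e^{-\mu t}g_t(x)$. Convolution with $\Gamma$ is the
inverse of $\partial_t-\kappa\Delta+\mu$. By Plancherel's theorem, (ii) holds
if and only if $F\mapsto m\,(\Gamma*F)$ is bounded on $L^2(\R^{1+N})$.

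By \eqref{gauss}, the kernel of $G_0$ is at most $ce^{-\mu h}\Gamma(h,x-y)$.
For $0<h<\tau$ one has the identity
$$
g_h(x-y)\,g_{\tau-h}(y-x')=g_\tau(x-x')\,g_{h(\tau-h)/\tau}(y-\xi),
$$
where $\xi$ is a point of the segment $[x,x']$ which does not depend on $y$.
With \eqref{surf} it yields
\begin{align*}
\int_0^\tau\!\!\int_{\partial\Omega}&e^{-\mu h}\,\Gamma(h,x-y)\,
\Gamma(\tau-h,y-x')\dd\sigma(y)\dd h\\
&\le c\,\Gamma(\tau,x-x')\int_0^\tau e^{-\mu h}
\bigl(h^{-1/2}+(\tau-h)^{-1/2}\bigr)\dd h\le c\mu^{-1/2}\,\Gamma(\tau,x-x').
\end{align*}
Let $0\le F\in L^2(\R^{1+N})$. The trace of $\Gamma*F$ on
$\R\times\partial\Omega$ is given almost everywhere by the convolution
integral, as one sees by increasing approximation with bounded, compactly
supported $F$. So if $u\in L^2(\R;V)$ and $|u|\le\Gamma*F$ on
$\R\times\Omega$, then $|\mathcal Ku|\le c\mu^{-1/2}\,\Gamma*F$. Summing the
series we obtain, for large $\mu$ and all $F\in L^2(\R\times\Omega)$,
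\begin{equation}\label{upper}
|G_0F|\le c\,\Gamma*|F|,\qquad |G_\beta F-G_0F|\le c\mu^{-1/2}\,\Gamma*|F| .
\end{equation}
In particular (ii) implies (i).

\step{3} We show that (i) implies (ii). Let
$\mathcal M=\mathcal M_t\mathcal M_x$ be the composition of the
Hardy--Littlewood maximal operators in time and in space. It is bounded on
$L^2(\R^{1+N})$. Let $F\ge0$. Since
$\int_{s/6}^{s/3}e^{-3\mu h}\dd h/h\ge e^{-\mu s}\log2$, we have
$$
\Gamma*F(t,x)\le c\int_0^\infty e^{-3\mu h}\Bigl[\frac1h\int_{3h}^{6h}
\bigl(g_s*F(t-s,\cdot)\bigr)(x)\dd s\Bigr]\dd h .
$$
If $|y-x|\le L\sqrt h$ and $s\ge h$, then
$g_s(x-\cdot)\le c\,g_{2s}(y-\cdot)$. So the bracket is at most
$c\,\mathcal MF(t-h,y)$ for every such $y$. We average over $y$ with the weight
$p_h(x,y)$ and use \eqref{mass}. The result is
\begin{equation}\label{lower}
\Gamma*F\le c\,G_0\bigl(\mathcal MF_{|\R\times\Omega}\bigr)\qquad
\text{on }\R\times\Omega .
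\end{equation}
Let $m_n=\min(m,n)$, and let $a_n<\infty$ be the norm of
$F\mapsto m_n(\Gamma*F)$ on $L^2$. By \eqref{lower} and \eqref{upper},
$$
a_n\le c\|m_nG_0\|\le c\|mG_\beta\|+c\mu^{-1/2}a_n .
$$
We fix $\mu$ so large that the last term can be absorbed. Then (i) implies
$\sup_na_n<\infty$, and (ii) follows by monotone convergence.

\step{4} Clearly (ii) implies (iii). For the converse we use Maz'ya's
truncation argument \cite[Chapter~11]{Ma11}. By Step~2 it suffices to prove the
estimate in (ii) for the non-negative Schwartz functions $\phi=\Gamma*F$, where
$0\le F\in C_c^\infty(\R^{1+N})$. Let $\eta$ be smooth, with $\eta=0$ on
$(-\infty,\frac12]$ and $\eta=1$ on $[1,\infty)$. The function
$\eta(2^{-n}\phi)$ is in $C_c^\infty$ and equals $1$ on the compact set
$\{\phi\ge2^n\}$. Its derivatives vanish outside $\{2^{n-1}<\phi<2^n\}$. Hence
(iii) gives
$$
\|m\phi\|_2^2\le4\sum_{n\in\mathbb Z}4^n\int_{\{\phi\ge2^n\}}m^2
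\le c\sum_{n\in\mathbb Z}4^n\|\eta(2^{-n}\phi)\|_W^2
\le c\|\phi\|_W^2+c\int_{\{\phi>0\}}\frac{|\nabla\phi|^4}{\phi^2}.
$$
For $\varepsilon>0$ an integration by parts shows that
$$
\int\frac{(\partial_j\phi)^4}{(\phi+\varepsilon)^2}
=3\int\frac{(\partial_j\phi)^2\,\partial_j^2\phi}{\phi+\varepsilon}.
$$
By the Cauchy--Schwarz inequality the left side is at most
$9\|\partial_j^2\phi\|_2^2\le9\|\Delta\phi\|_2^2$. Letting $\varepsilon\to0$ we
obtain $\|m\phi\|_2\le c\|\phi\|_W$.
\end{proof}

Part (a) of the following corollary contrasts with Example~\ref{threshold}.
Part (b) shows that the H\"older exponent $\frac14$ is not sufficient in
\cite[Theorem~5.1]{AM16}, whatever the domain, since
$C^{1/4}\not\subset H^{1/4}$.

\begin{corollary}
\begin{itemize}
\item[(a)] The coefficients $\beta\in L^\infty((0,T)\times\partial\Omega)$ for
which \eqref{Robin} has maximal regularity form a vector space.
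\item[(b)] If $\beta\in L^\infty(0,T)$ depends on time only, then \eqref{Robin}
has maximal regularity if and only if $\beta\in H^{1/4}(0,T)$.
\end{itemize}
\end{corollary}

\begin{proof}
Assertion (a) follows from (ii), since $w$ is linear in $\beta$. In (b),
sufficiency is Theorem~\ref{RobinB}. Conversely, (ii) implies
$\dot w\in L^2(Q)$. Let $b=1_{(0,T)}e^{-t}\beta$, and let $G$ be associated
with $1+\cA_N$. The function $G(b\Tr^*1)$ equals $e^{-t}w$ on $(0,T)$, and its
value at $T$ is in $V$ by \eqref{sg}. So it belongs to $H^1(\R;H)$. By
Plancherel's theorem and the spectral theorem,
$$
\int_\R\tau^2|\hat b(\tau)|^2\|z_{1+|\tau|}\|_H^2\dd\tau<\infty,\qquad
\text{where }z_\lambda=(\lambda+\cA_N)^{-1}\Tr^*1 .
$$
Now $z_\lambda=\int_0^\infty\int_{\partial\Omega}e^{-\lambda h}p_h(\cdot,y)
\dd\sigma(y)\dd h$. By \eqref{mass}, its integral over the strip
$\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\le L\lambda^{-1/2}\}$ is at
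least $c/\lambda$. This strip has measure at most $c\lambda^{-1/2}$. Hence
$\|z_\lambda\|_H\ge c\lambda^{-3/4}$ for $\lambda\ge1$, and therefore
$b\in H^{1/4}(\R)$.
\end{proof}

\end{document}
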